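\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\A}{\mathcal A}
\renewcommand{\a}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Two coupled L\'evy queues with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two queues with independent L\'evy inputs in which each server passes its idle capacity to the other. The known exact solutions of this model require inputs without negative jumps. Here both inputs may jump up and down, with general L\'evy measures. We express the joint distribution function of the stationary workloads through the first passage times and overshoots of the inputs and two scalar Wiener--Hopf factorizations. The same formula solves the coupled processor model with arbitrary batch arrivals and batch services, a random walk in the quarter plane with unbounded jumps in all four coordinate directions.
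\end{abstract}

\section{Introduction}
In the coupled processor model two servers have their own inputs, and each works faster while the other has nothing to do. The stationary distribution was found by Fayolle and Iasnogorodski~\cite{FI} for exponential service times, by Cohen and Boxma~\cite{CB} for general service times, and by Boxma and Ivanovs~\cite{BI} for L\'evy inputs without negative jumps. In all three cases a queue moves down continuously or in unit steps. Each boundary then contributes one unknown function, and these two functions solve a scalar boundary value problem. Once a queue can jump across zero, every overshoot size contributes an unknown function of its own. We show that the model nevertheless reduces to scalar Wiener--Hopf problems, and we find its stationary distribution.

Let $X_1,X_2$ be independent L\'evy processes with finite means, and put $d_i=-\e X_i(1)$. Throughout, $(i,j)$ is $(1,2)$ or $(2,1)$. The workloads $W_i(t)\ge0$ satisfy
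\begin{equation}\label{eq:model}
W_i(t)=W_i(0)+X_i(t)-r_iL_j(t)+L_i(t)+M_i(t),\qquad
M_i(t)=\sum_{s\le t}\bigl(W_i(s-)+\Delta X_i(s)\bigr)^-,
\end{equation}
where $L_i$ is continuous and nondecreasing, starts from $0$, and increases only when $W_i=0$. We take $r_1,r_2>0$ and, except in Sections~\ref{sec:cpp} and~\ref{sec:lattice}, $r_1r_2<1$.

We assume that neither input is monotone and that both creep downwards, that is, pass below negative levels continuously with positive probability. Creeping holds if there is a Gaussian component, if the paths have bounded variation and negative drift, or if there are no negative jumps; see~\cite[Thm.~7.11]{K}. Without it a server working alone would have no idle capacity to pass on. There is no other condition on the jumps.

\subsection{Interpretations}\label{sec:interp}
Suppose that $X_i(t)$ is a compound Poisson process with jumps of both signs, minus $c_it$. Positive jumps bring work and negative jumps remove it, as in the single queue of~\cite{BB}. A removal that exceeds the work present empties the queue, and $M_i$ records the part that is lost. The process $L_i$ is the unused service capacity. A busy server $i$ works at speed $c_i$ while the other server is busy, and at speed $c_i+r_ic_j$ while it is idle. This is the coupled processor model with work removal.

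For inputs of unbounded variation, $L_i$ is a local time at zero. If there are no negative jumps, then $M_i=0$ and \eqref{eq:model} is the model of~\cite{BI}, which includes two-node fluid networks. Only idle capacity is shared in \eqref{eq:model}; we do not treat the variant in which $M_i$ is also passed to the other queue.

\subsection{Stationary distribution}
Let $\lambda_i$ be the long-run rate of unused capacity of queue $i$ when it works alone. It is positive if and only if $d_i>0$, and it equals $d_i^+$ when there are no negative jumps. We work under the stability condition
\begin{equation}\label{eq:stab}
d_1+r_1\lambda_2>0,\qquad d_2+r_2\lambda_1>0,
\end{equation}
which says that each queue has negative drift when the other gives it all its spare capacity. At least one $d_i$ is then positive, and we number the queues so that $d_2>0$.

Our main result, Theorem~\ref{thm:main}, writes the stationary probability $\p(W_1\le x,W_2\le y)$ as a sum of three probabilities concerning the free inputs. Apart from one-dimensional fluctuation quantities, they involve only two random times, whose transforms are given by the Wiener--Hopf factors of two auxiliary L\'evy processes. Theorem~\ref{thm:lattice} is the same statement for queue lengths with batch arrivals and batch services.

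\subsection{Related literature and motivation}
Coupled processors describe cycle stealing and generalized processor sharing. Negative jumps describe cancellations and batch service, and they also occur in the jump diffusions used for storage and risk. For a single queue, two-sided jumps are handled by ladder processes, see for instance~\cite{IM}. We know of no earlier exact solution for two mutually coupled queues with general jumps of both signs.

The boundary value method is developed in~\cite{CB,FIM}. It gives explicit answers for reflected Brownian motion~\cite{FR19}, and for a risk model whose jumps are all downwards~\cite{IB}. Fayolle and Raschel~\cite{FR15} announce a reduction of quarter-plane walks with larger, bounded jumps to a vector boundary value problem. They give explicit expressions when the negative steps have unit size, and regard a closed form as out of reach in general. Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} count certain families of walks with large steps, but these walks are only confined to the quadrant, with no interaction at the boundary.

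The closest work is~\cite{BI}. From it and from~\cite{CB} we take the use of opposite time parameters $w$ and $-w$ in the two queues, followed by a Wiener--Hopf factorization and a Liouville argument. The new step replaces exponential test functions by functions built from the descending ladder processes, chosen so that all overshoot and boundary terms cancel. It was suggested by the fact that differentiation has a rank-one commutator with the generator of a reflected L\'evy process; such pairs of operators are classically linked to scalar singular integral equations~\cite{P}. We use no result from that theory.

\subsection{Organization of the paper}
Section~\ref{sec:facts} collects the facts needed from fluctuation theory, and Section~\ref{sec:aux} introduces the auxiliary processes. The main theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:special} treats special cases and the lattice model.

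\section{Basic facts}\label{sec:facts}
In this section $X$ is either input; later its quantities carry the index $i$. Processes may be killed, and an expectation such as $\e e^{-w\xi}$ is always taken over the event that $\xi$ is finite. Unless noted otherwise, the facts below are in~\cite[Ch.~6]{K}.

Write $\overline X,\underline X$ for the running supremum and infimum, and $\psi(\a)=\log\e e^{-\a X(1)}$ for $\a\in\ii\R$. Since $X$ creeps downwards, the continuous part $\ell$ of $-\underline X$ is a local time at the infimum. Let $\tau$ be its inverse, which is strictly increasing until it is killed. The descending ladder process $(\tau,-X(\tau))$ is a bivariate subordinator whose second component has unit drift. Denote its Laplace exponent by $\hat\kappa(w,\beta)$ and put $\Phi(w)=\hat\kappa(w,0)$, so that $\e e^{-w\tau(l)}=e^{-l\Phi(w)}$. Note that $\Phi(\infty)=\infty$.

Let $(Y,H)$ be the ascending ladder process, with $\e e^{-wY(t)-\a H(t)}=e^{-t\kappa(w,\a)}$, normalized so that
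\begin{equation}\label{eq:WH}
w-\psi(\a)=\kappa(w,\a)\hat\kappa(w,-\a),\qquad\text{and in particular}\quad w=\kappa(w,0)\Phi(w),
\end{equation}
for $\Re w\ge0$. The long-run rate of $\ell$ is $\lambda=\kappa(0,0)$. At an independent exponential time of rate $w$, the variables $-\underline X$ and $X-\underline X$ are independent, with transforms $\Phi(w)/\hat\kappa(w,\cdot)$ and $\kappa(w,0)/\kappa(w,\cdot)$.

For $x\ge0$ let
\[
T(x)=\inf\{t:X(t)>x\},\qquad O(x)=X(T(x))-x,\qquad \eta(x)=\inf\{t:X(t)<-x\}.
\]
The Pecherskii--Rogozin identity (\cite{PR}, see also~\cite[Sec.~3]{GM}) states that for $\a>0$ and $\Re w,\Re\theta\ge0$,
\begin{equation}\label{eq:PR}
\int_0^\infty e^{-\a x}\,\e e^{-wT(x)-\theta O(x)}\,\D x=\frac{\kappa(w,\theta)-\kappa(w,\a)}{(\theta-\a)\kappa(w,\a)}.
\end{equation}
Difference quotients are read as derivatives when $\theta=\a$. For downward passage put
\[
e_w(x)=\e e^{-w\eta(x)},\qquad u_w(x)=\e\bigl[e^{-w\eta(x)};X(\eta(x))=-x\bigr].
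\]
For $\Re w>0$ the function $u_w$ has Laplace transform $1/\hat\kappa(w,\cdot)$, see~\cite[Sec.~3]{GM}. Consequently, for $\Re w\ge0$,
\begin{equation}\label{eq:eu}
e_w(x)=1-\Phi(w)\int_0^xu_w(z)\,\D z.
\end{equation}
Also $|u_w|\le1$, $u_w(0)=1$, and $u_w$ is continuous on $[0,\infty)$. For real $w\ge0$ this is~\cite[Thm.~5.9]{K}, applied to the subordinator with exponent $\hat\kappa(w,\cdot)$. The continuity theorem for Laplace transforms extends it to complex $w$.

Finally, let $Z$ be any nonzero, possibly killed, L\'evy process with $\e e^{-wZ(t)}=e^{-tK(w)}$ for $w\in\ii\R$. Its Wiener--Hopf factorization is $K(w)=K^+(w)K^-(-w)$, where $K^+$ and $K^-$ are the Laplace exponents of its ascending and descending ladder height processes. Every nonzero Laplace exponent $B$ of a subordinator satisfies
\begin{equation}\label{eq:Bern}
B(1)\min(1,\Re w)\le B(\Re w)\le|B(w)|\le \text{const}\cdot(1+|w|),\qquad \Re w\ge0.
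\end{equation}

\section{Auxiliary processes}\label{sec:aux}
With $(Y_i,H_i)$ and $\tau_j$ independent, define the L\'evy process
\begin{equation}\label{eq:Z}
Z_i(t)=Y_i(t)-\tau_j\bigl(H_i(t)/r_i\bigr),\qquad\text{with exponent}\quad K_i(w)=\kappa_i\bigl(w,\Phi_j(-w)/r_i\bigr).
\end{equation}
Let $K_i^\pm$ be its Wiener--Hopf factors. The process $Z_i$ compares two durations. Input $i$ takes time $Y_i$ to climb to the height $H_i$, and server $j$, working alone, takes time $\tau_j(H_i/r_i)$ to deliver this much help.

\begin{lemma}\label{lem:zero}
On the imaginary axis, $\Re\Phi_j>0$ outside a discrete set, and $K_i(w)\ne0$ for $w\ne0$.
\end{lemma}
\begin{proof}
Let $w\in\ii\R\setminus\{0\}$. If $\Re\Phi_j(-w)=0$, then $\tau_j$ is not killed and all its jumps are multiples of $2\pi/|w|$. As $X_j$ is not monotone, $\tau_j$ has jumps or is killed, so such $w$ form a discrete set. At such a point $\Phi_j(-w)=-\delta w$, where $\delta\ge0$ is the drift of $\tau_j$.

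Put $\theta=\Phi_j(-w)/r_i$. If $\Re\theta>0$, then $\Re K_i(w)\ge\kappa_i(0,\Re\theta)>0$. If $\Re\theta=0$ and $K_i(w)=0$, then \eqref{eq:WH} gives $w=\psi_i(-\delta w/r_i)$. The exponent of $t-\delta X_i(t)/r_i$ thus vanishes at $w\neq0$, so this process is compound Poisson. Then $\delta>0$ and $X_i$ is a compound Poisson process plus a positive drift, which cannot creep downwards.
\end{proof}

\section{Distribution of the stationary workload}\label{sec:main}
For $s>0$ define
\begin{equation}\label{eq:J}
J_i(s)=C\,\frac{K_j^+(s)}{K_i^-(s)\,\kappa_j(s,0)},\qquad C=\frac{\lambda_2K_1^-(0)}{K_2^+(0)}.
\end{equation}

\begin{theorem}\label{thm:main}
Under \eqref{eq:stab} the model \eqref{eq:model} has a unique stationary distribution, and $J_i$ is the Laplace transform of a random time $\sigma_i\in[0,\infty]$. Take $X_1,X_2$, copies of $\tau_1,\tau_2$, and $\sigma_1,\sigma_2$, all independent, and put
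\[
S_i(x)=T_i(x)-\tau_j\bigl(O_i(x)/r_i\bigr)-\sigma_i,
\]
with $S_i(x)=-\infty$ if any of the three terms is infinite. Then for almost all $x,y\ge0$ the stationary workloads satisfy
\begin{equation}\label{eq:main}
\begin{split}
\p(W_1\le x,W_2\le y)={}&\p\bigl(T_1(x)=T_2(y)=\infty\bigr)\\
&+\p\bigl(0<S_1(x)<T_2(y)\bigr)+\p\bigl(0<S_2(y)<T_1(x)\bigr).
\end{split}
\end{equation}
\end{theorem}

The first term is the answer for two uncoupled queues, and the other two account for the help in each direction. The proof shows that $\sigma_i$ is the time that server $j$, left alone, would need to clear its stationary workload and then deliver $W_i$ units of help. The joint transform is given by single integrals.

\begin{cor}\label{cor}
For $\a_1,\a_2>0$,
\[
\e e^{-\a_1W_1-\a_2W_2}=\frac{\lambda_1\lambda_2}{\kappa_1(0,\a_1)\kappa_2(0,\a_2)}
+\sum_{i=1}^2\lim_{\epsilon\downarrow0}\frac1{2\pi\ii}\int_{\ii\R}\frac{e^{\epsilon w^2}N_i(w)\,\D w}{\Phi_j(\epsilon-w)\,\kappa_j(\epsilon-w,\a_j)},
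\]
where $J_i$ is extended to the imaginary axis by continuity and
\begin{equation}\label{eq:N}
N_i(w)=\a_iJ_i(-w)\,\frac{K_i(w)-\kappa_i(w,\a_i)}{\bigl(\Phi_j(-w)/r_i-\a_i\bigr)\kappa_i(w,\a_i)}.
\end{equation}
\end{cor}

Since $d_2>0$, letting $y\to\infty$ in \eqref{eq:main} gives, for almost all $x$,
\[
\p(W_1>x)=\p\bigl(T_1(x)<\infty,\ T_1(x)\le\sigma_1+\tau_2(O_1(x)/r_1)\bigr).
\]
In particular, if $X_1$ has no positive jumps, then $W_1$ is distributed as $\overline X_1(\sigma_1)$.

\section{Proof}\label{sec:proof}
We first construct the process and a stationary distribution. We then derive two functional equations, valid for any stationary distribution. The first is solved by factorization and gives \eqref{eq:J}. The second is inverted and gives \eqref{eq:main}, which also proves uniqueness.

\subsection{Existence}
For a c\`adl\`ag path $y$ with $y(0)\ge0$, the regulator is $\sup_{s\le t}y(s)^-$, and the reflection is $y$ plus its regulator. Thus \eqref{eq:model} says that $W_i$ is the reflection of $W_i(0)+X_i-r_iL_j$ and that $L_i$ is the continuous part of the regulator. Write $\|\cdot\|_t$ for total variation on $[0,t]$. We use the chain rule for a function $D$ of finite variation, including the fact that its continuous part $\D D^c$ does not charge $\{D=0\}$.

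\begin{lemma}\label{lem:lip}
Suppose that $a=\tilde y-y$ is continuous and of finite variation. Let $V,\tilde V$ be the reflections of $y,\tilde y$, and $\Lambda,\tilde\Lambda$ the continuous parts of their regulators. Then
\[
|\tilde V(t)-V(t)|+\|\tilde\Lambda-\Lambda\|_t\le|a(0)|+\|a\|_t.
\]
\end{lemma}
\begin{proof}
The difference $D=\tilde V-V$ has finite variation, and $\D D^c=\D a+\D(\tilde\Lambda-\Lambda)$. A jump applies the same map $v\mapsto(v+\Delta y)^+$ to both paths, so it does not increase $|D|$. On $\{D>0\}$ we have $\D\tilde\Lambda=0$, on $\{D<0\}$ we have $\D\Lambda=0$, and on $\{D=0\}$ we have $\D(\tilde\Lambda-\Lambda)=-\D a$. In each case $\operatorname{sgn}(D)\,\D D^c\le|\D a|-|\D(\tilde\Lambda-\Lambda)|$. Now integrate.
\end{proof}

\begin{prop}\label{prop:exist}
The system \eqref{eq:model} has a unique solution. It is a Markov process that depends continuously on its initial state, and $\e[L_i(1)+M_i(1)]<\infty$ for every initial law. Under \eqref{eq:stab} it has a stationary distribution.
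\end{prop}
\begin{proof}
By Lemma~\ref{lem:lip}, the map $L_j\mapsto L_i$ is Lipschitz for $\|\cdot\|_t$ with constant $r_i$. Since $r_1r_2<1$, a contraction argument as in~\cite{HR} gives a unique adapted solution, which is Lipschitz in $W(0)$. Uniqueness gives the Markov property. Integrability follows from the two inequalities $L_i+M_i\le-\underline X_i+r_iL_j$.

Start from $W(0)=0$. Let $V$ be a stationary version of queue 2 working alone, driven by the same $X_2$, with unused capacity $\ell_2$. Then $W_2\le V$. On $\{V=0\}$ the difference $V-W_2$ vanishes, so there $\D L_2=\D\ell_2+r_2\,\D L_1$. Hence $\D L_2\ge\D\ell_2$ everywhere, and
\[
W_1(t)\le\sup_{s\le t}\bigl[X_1(t)-X_1(s)-r_1(\ell_2(t)-\ell_2(s))\bigr].
\]
The process $X_1-r_1\ell_2$ has stationary ergodic increments with mean $-d_1-r_1\lambda_2<0$. So the laws of $W(t)$ are tight, and the Krylov--Bogolyubov theorem gives a stationary distribution.
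\end{proof}

From now on $W=(W_1,W_2)$ has an arbitrary stationary distribution.

\subsection{The functional equations}\label{sec:fe}
Let $\A$ be the generator of an input $X$. Put $f^\epsilon(x)=\int\rho_\epsilon(z)f(x+z)\,\D z$, where $\rho_\epsilon$ is a smooth probability density supported in $(0,\epsilon)$. We call $f$ \emph{regular}, and write $\A f=F$, if
\begin{itemize}
\item $f$ is bounded and continuous, is constant on $(-\infty,0]$, and has a bounded continuous derivative on $[0,\infty)$;
\item $F$ is bounded and continuous on $[0,\infty)$, and $\A f^\epsilon=F^\epsilon$ there for every $\epsilon>0$.
\end{itemize}
Fix $w\ne0$ with $\Re w\ge0$, and write $e=e_w$, $u=u_w$, $\Phi=\Phi(w)$. For $\Re\a>0$ and $x\ge0$ define
\[
g_\a(x)=e^{-\a x},\qquad h_\a(x)=\int_0^xu(z)e^{-\a(x-z)}\,\D z,\qquad R_\a=\frac{h_\a+e/\Phi}{\kappa(w,\a)}.
\]
Extend $e,h_\a,R_\a$ to $x<0$ by their values at $0$.

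Let $P_t$ be the semigroup of $X$ reflected at zero. Started from $x$, the reflected process equals $X-\underline X+(x+\underline X)^+$. The facts in Section~\ref{sec:facts} therefore give
\begin{equation}\label{eq:res}
R_\a(x)=\int_0^\infty e^{-wt}P_tg_\a(x)\,\D t,\qquad\Re w>0.
\end{equation}

\begin{lemma}\label{lem:test}
The functions $e,h_\a,R_\a$ are regular, and
\begin{align*}
e(0)&=1,&e'&=-\Phi u,&(\A-w)e&=0,\\
h_\a(0)&=0,&h_\a'&=u-\a h_\a,&(\A-w)h_\a&=-\kappa(w,\a)g_\a,\\
&&R_\a'&=-\a h_\a/\kappa(w,\a),&(\A-w)R_\a&=-g_\a.
\end{align*}
\end{lemma}
\begin{proof}
Only the last column needs proof. Let $\Re w>0$. The two-sided Laplace transform of $h_\a$ at $\beta\in\ii\R$ is $1/((\a+\beta)\hat\kappa(w,\beta))$, and $\A$ acts on transforms as multiplication by $\psi(-\beta)$. By \eqref{eq:WH}, the distribution $(w-\A)h_\a$ has transform
\[
\frac{\kappa(w,-\beta)}{\a+\beta}=\frac{\kappa(w,\a)}{\a+\beta}-\frac{\kappa(w,\a)-\kappa(w,-\beta)}{\a+\beta}.
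\]
The last fraction is the transform of a finite complex measure on $(-\infty,0]$. This follows from the L\'evy--Khintchine formula for $\kappa$ and the identity
\[
\frac{e^{\beta z}-e^{-\a z}}{\a+\beta}=\int_0^ze^{\beta v}e^{-\a(z-v)}\,\D v.
\]
Hence $(w-\A)h_\a=\kappa(w,\a)g_\a$ on $(0,\infty)$, as required. Letting $\a\downarrow0$ and using \eqref{eq:eu} and $w=\kappa(w,0)\Phi$ gives the claim for $e$. The claim for $R_\a$ follows by linearity. Bounded convergence extends all three to $\Re w=0$.
\end{proof}

Write $(f_1\otimes f_2)(x,y)=f_1(x)f_2(y)$.

\begin{prop}\label{prop:bar}
Let $f$ be a finite sum of products $f_1\otimes f_2$ with $f_i$ regular for $X_i$. Suppose that
\begin{equation}\label{eq:bc}
(\partial_1-r_2\partial_2)f(0,y)=0,\qquad(\partial_2-r_1\partial_1)f(x,0)=0,\qquad x,y\ge0.
\end{equation}
Then $\e(\A_1+\A_2)f(W)=0$.
\end{prop}
\begin{proof}
Let $f^\epsilon$ be $f$ mollified in both variables. It\^o's formula for the stationary process gives
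\begin{align*}
0={}&\e(\A_1+\A_2)f^\epsilon(W)+\sum_{i=1}^2\e\int_0^1(\partial_i-r_j\partial_j)f^\epsilon(W(t))\,\D L_i(t)\\
&+\e\sum_{t\le1}\bigl[f^\epsilon(W(t))-f^\epsilon(W(t-)+\Delta X(t))\bigr].
\end{align*}
Let $\epsilon\downarrow0$. The first term converges to $\e(\A_1+\A_2)f(W)$. The integrals vanish in the limit by \eqref{eq:bc}, since $\e L_i(1)<\infty$. Regular functions are Lipschitz and constant on $(-\infty,0]$, so each summand in the last term is at most a constant times $\sum_i\min(\epsilon,\Delta M_i(t))$. This term also vanishes in the limit, since $\e M_i(1)<\infty$.
\end{proof}

We apply this to two functions. Take $w\in\ii\R\setminus\{0\}$ outside the discrete sets of Lemma~\ref{lem:zero}, and put $w_1=w$, $w_2=-w$. Let $e_i,u_i,h_{i,\a},R_{i,\a}$ be the above functions for $X_i$ at the parameter $w_i$. Abbreviate
\[
\Phi_i=\Phi_i(w_i),\qquad\theta_i=\Phi_j/r_i,\qquad\kappa_i(\a)=\kappa_i(w_i,\a).
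\]
Then $\Re\theta_i>0$ and $\kappa_i(\theta_i)=K_i(w_i)$. As $w_1+w_2=0$, we have $\A_1+\A_2=(\A_1-w_1)+(\A_2-w_2)$.

Until \eqref{eq:J} is proved, we \emph{define}
\begin{equation}\label{eq:sigma}
\sigma_i=\eta_j(W_j)+\tau_j(W_i/r_i),\qquad J_i(s)=\e e^{-s\sigma_i},
\end{equation}
where $W$, $\eta_j$ and $\tau_j$ are independent. Thus $J_i(w_j)=\e[g_{\theta_i}(W_i)e_j(W_j)]$.

\medskip\noindent\emph{First equation.} Take
\[
f=e_1\otimes e_2+\Phi_1\,h_{1,\theta_1}\otimes e_2+\Phi_2\,e_1\otimes h_{2,\theta_2}.
\]
At $x=0$, Lemma~\ref{lem:test} and $u_1(0)=1$ give
\[
\partial_1f=-\Phi_1\Phi_2h_{2,\theta_2},\qquad\partial_2f=-\Phi_2u_2+\Phi_2(u_2-\theta_2h_{2,\theta_2})=-\theta_2\Phi_2h_{2,\theta_2}.
\]
Since $r_2\theta_2=\Phi_1$, the first condition in \eqref{eq:bc} holds. The second holds by symmetry. Proposition~\ref{prop:bar} now yields
\begin{equation}\label{eq:FE1}
\Phi_1(w)K_1(w)J_1(-w)+\Phi_2(-w)K_2(-w)J_2(w)=0.
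\end{equation}

\medskip\noindent\emph{Second equation.} Fix $\a_1,\a_2>0$, write $R_i=R_{i,\a_i}$, and put
\[
k_i=\frac{h_{i,\a_i}-h_{i,\theta_i}}{\theta_i-\a_i},\qquad b_i=\frac{\a_iR_j(0)}{\kappa_i(\a_i)}.
\]
(If $\theta_i=\a_i$, pass to the limit in $\a_i$ at the end.) Then $k_i'=h_{i,\a_i}-\theta_ik_i$ and $k_i(0)=k_i'(0)=R_i'(0)=0$. Take
\[
f=R_1\otimes R_2+b_1\,k_1\otimes e_2+b_2\,e_1\otimes k_2.
\]
At $y=0$ we get $\partial_2f=-b_1\Phi_2k_1$ and $\partial_1f=-b_1h_{1,\a_1}+b_1k_1'=-b_1\theta_1k_1$. This and the symmetric computation give \eqref{eq:bc}. Moreover,
\[
-\frac{(\A_i-w_i)k_i}{\kappa_i(\a_i)}=\frac{g_{\a_i}-g_{\theta_i}}{\theta_i-\a_i}-\frac{\kappa_i(\theta_i)-\kappa_i(\a_i)}{(\theta_i-\a_i)\kappa_i(\a_i)}\,g_{\theta_i}.
\]
With $N_i$ as in \eqref{eq:N}, Proposition~\ref{prop:bar} yields
\begin{equation}\label{eq:FE2}
\sum_{i=1}^2\Bigl\{\e\bigl[R_i(W_i)g_{\a_j}(W_j)\bigr]+R_i(0)\bigl(D_j(w_j)-N_j(w_j)\bigr)\Bigr\}=0,
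\end{equation}
where
\[
D_i(w_i)=\a_i\,\e\Bigl[\frac{g_{\a_i}(W_i)-g_{\theta_i}(W_i)}{\theta_i-\a_i}\,e_j(W_j)\Bigr].
\]
By continuity, \eqref{eq:FE1} and \eqref{eq:FE2} hold for all $w\in\ii\R\setminus\{0\}$. Note also that both test functions have zero gradient at the origin.

\subsection{Wiener--Hopf factorization}
Multiply \eqref{eq:FE1} by $w/(\Phi_1(w)\Phi_2(-w))$ and use \eqref{eq:WH} to get
\[
\kappa_2(-w,0)K_1(w)J_1(-w)=\kappa_1(w,0)K_2(-w)J_2(w).
\]
After factorizing $K_1$ and $K_2$, this reads $E_1(-w)=E_2(w)$, where
\[
E_i(s)=\frac{K_i^-(s)\,\kappa_j(s,0)\,J_i(s)}{K_j^+(s)}.
\]
Each $E_i$ is analytic for $\Re s>0$. By Lemma~\ref{lem:zero} it is continuous up to the imaginary axis, except possibly at $0$. By Morera's theorem, $E_1(-w)$ and $E_2(w)$ form a single function $E(w)$, analytic on $\mathbb C\setminus\{0\}$. It is strictly positive on $\R\setminus\{0\}$.

Since $d_2>0$, the time $\sigma_1$ is finite, and $K_2(0)\ge\lambda_2>0$. Therefore $E_1(s)\to C$ as $s\downarrow0$, where $C<\infty$ is the constant in \eqref{eq:J}. So \eqref{eq:J} follows once $E$ is shown to be constant.

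\subsection{The function $E$ is constant}
From $|J_i|\le1$ and \eqref{eq:Bern},
\[
|E(w)|\le\text{const}\cdot(1+|w|)^2\bigl(1+|\Re w|^{-1}\bigr).
\]
The function $|E|^{1/2}$ is subharmonic, and $|\Re z|^{-1/2}$ is locally integrable. Averaging over the disc with centre $w$ and radius $|w|/2$ gives
\[
|E(w)|\le\text{const}\cdot(1+|w|)^2\bigl(1+|w|^{-1}\bigr).
\]
Hence $wE(w)$ is a polynomial. As $E$ has a finite limit at $0$ along the negative reals, $E$ is itself a polynomial.

For real $s\to\infty$ we have $K_2^-(s)=O(s)$ and $\kappa_1(s,0)=s/\Phi_1(s)=o(s)$, while $K_1^+$ is nondecreasing. Thus $E(s)=o(s^2)$, and $E$ has degree at most one. Being positive on both real half-lines, it is constant. This proves \eqref{eq:J}.

\subsection{Inversion}\label{sec:inv}
We now read \eqref{eq:FE2} as an identity between Fourier transforms in time. Let $\xi_1,\xi_2$ be exponential variables with rates $\a_1,\a_2$, independent of everything else. Put
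\[
S_i=S_i(\xi_i),\qquad p_i(t)=P^i_tg_{\a_i}(0)=\e e^{-\a_i\overline X_i(t)}=\p(T_i(\xi_i)>t).
\]
Let $U_i=\eta_j(W_j)+\tau_j((W_i-\xi_i)/r_i)$ if $\xi_i<W_i$, and $U_i=\infty$ otherwise. Then $U_i>0$. By \eqref{eq:PR}, and by integrating out $\xi_i$,
\[
N_i(w_i)=\e e^{-w_iS_i},\qquad D_i(w_i)=\e e^{w_iU_i}.
\]

We claim that $\p(S_i=0)=0$. Fix all randomness except $\xi_i$. The function $T_i$ has countably many intervals of constancy. On each of them $O_i$ is strictly decreasing, so $S_i(x)$ vanishes at most once. Outside these intervals $O_i=0$ and $T_i$ is injective, which allows at most one more zero. Thus $S_i(x)$ has countably many zeros, and the claim follows.

For $t\in\R$ define the bounded functions
\[
v_i(t)=\mathbf 1_{\{t>0\}}\e\bigl[P^i_tg_{\a_i}(W_i)\,g_{\a_j}(W_j)\bigr]
+\e\bigl[p_i(t-U_j);U_j<t\bigr]-\e\bigl[p_i(t+S_j);t+S_j>0\bigr].
\]
The resolvents \eqref{eq:res} are continuous on $\{\Re w\ge0,\ w\ne0\}$, and locally bounded there uniformly in $x$. Hence the distributional Fourier transform $\int e^{-w_it}v_i(t)\,\D t$ coincides, for $w_i\ne0$, with the $i$-th summand of \eqref{eq:FE2}. So the Fourier transform of $v(t)=v_1(t)+v_2(-t)$ is supported at the origin. As $v$ is bounded, it is almost everywhere constant, and its limits at $0+$ and at $+\infty$ agree.

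Since $U_2>0$ and $\p(S_2=0)=0$, the first limit is
\[
v(0+)=\e e^{-\a_1W_1-\a_2W_2}-\e[p_1(S_2);S_2>0]-\e[p_2(S_1);S_1>0].
\]
For the second, $v_2(-t)\to0$ and $P^1_tg_{\a_1}(x)\to p_1(\infty)$ for each $x$ as $t\to\infty$. Therefore
\[
v(\infty)=p_1(\infty)\bigl[\e e^{-\a_2W_2}+\p(U_2<\infty)-\p(S_2>-\infty)\bigr].
\]
If $d_1\le0$, then $p_1(\infty)=0$. If $d_1>0$, then $\eta_1$, $\tau_1$ and $\sigma_2$ are finite, so that
\[
\p(U_2<\infty)=1-\e e^{-\a_2W_2},\qquad\p(S_2>-\infty)=1-p_2(\infty).
\]
In both cases $v(\infty)=p_1(\infty)p_2(\infty)$. We conclude that
\begin{equation}\label{eq:final}
\e e^{-\a_1W_1-\a_2W_2}=p_1(\infty)p_2(\infty)+\e[p_2(S_1);S_1>0]+\e[p_1(S_2);S_2>0].
\end{equation}
This is \eqref{eq:main} with $(x,y)$ replaced by $(\xi_1,\xi_2)$. Uniqueness of Laplace transforms completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
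We have $p_i(\infty)=\lambda_i/\kappa_i(0,\a_i)$, and $p_j$ has Laplace transform $1/(\Phi_j(s)\kappa_j(s,\a_j))$. Let $S_i^\epsilon$ be $S_i$ plus an independent centred normal variable of variance $2\epsilon$. By Parseval's formula, the $i$-th integral, with its factor $1/(2\pi\ii)$, equals $\e[e^{-\epsilon S_i^\epsilon}p_j(S_i^\epsilon);S_i^\epsilon>0]$. This converges to the corresponding term of \eqref{eq:final}, because $p_j$ is continuous and $\p(S_i=0)=0$.
\end{proof}

\section{Special cases and a lattice version}\label{sec:special}

\subsection{No negative jumps}
Here $\hat\kappa_i(w,\beta)=\Phi_i(w)+\beta$, and $\Phi_i$ is the right inverse of $\psi_i$. By \eqref{eq:WH},
\[
K_1(w)=r_1\,\frac{\psi_1\bigl(\Phi_2(-w)/r_1\bigr)-w}{\Phi_2(-w)-r_1\Phi_1(w)}.
\]
The numerator is analytic in the left half-plane. The denominator, multiplied by $w/(\Phi_1(w)\Phi_2(-w))$, is one of the two functions factorized in~\cite{BI}, and $K_2$ corresponds to the other. So we recover the Wiener--Hopf problems of that paper. The representation \eqref{eq:main} appears to be new even in this case.

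\subsection{Compound Poisson input}\label{sec:cpp}
For compound Poisson inputs, the speeds described in Section~\ref{sec:interp} define a Markov process for all $r_1,r_2>0$, and it depends continuously on its initial state. \emph{Theorem~\ref{thm:main} holds for this process without the condition $r_1r_2<1$.} Indeed, the tightness argument of Proposition~\ref{prop:exist} still applies, since queue 2 is empty whenever $V$ is. In the proof of Proposition~\ref{prop:bar}, $\D L_i$ is replaced by $c_i\mathbf 1_{\{W_i=0<W_j\}}\D t$, and there is one more term,
\[
\p(W=0)\,(c_1\partial_1+c_2\partial_2)f^\epsilon(0,0).
\]
It vanishes in the limit, because our test functions have zero gradient at the origin. The condition $r_1r_2<1$ is used nowhere else. The case $r_1=r_2=1$ is two-class generalized processor sharing with work removal.

If the negative jumps have a rational transform, then $\hat\kappa_i$ is rational in its second argument~\cite{LM}. For example, let the removed amounts be exponential with rate $\gamma$, and let the arriving amounts be arbitrary. For $w>0$ the equation $\psi(\a)=w$ then has two positive roots $a_1<\gamma<a_2$, and
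\[
\hat\kappa(w,\beta)=\frac{(\beta+a_1)(\beta+a_2)}{\beta+\gamma},\qquad\Phi(w)=\frac{a_1a_2}{\gamma}.
\]
Together with \eqref{eq:WH}, this makes the exponents $K_i$ explicit.

\subsection{Batch arrivals and batch services}\label{sec:lattice}
Now let $X_1,X_2$ be independent, integer-valued, non-monotone compound Poisson processes with finite means. A jump of $X_i$ moves the queue length $Q_i$ to $(Q_i+\Delta X_i)^+$. In addition, while $Q_j=0<Q_i$, single customers leave queue $i$ at rate $r_i>0$. There is no condition on $r_1r_2$. When all jumps are $\pm1$, this is the model of~\cite{FI} with service rates that increase when the other queue is empty.

Let $\ell$ be the time spent at zero by $X-\underline X$, let $\tau$ be its inverse, and let $\Phi$ be the exponent of $\tau$. Write $\Gamma(n)$ for a sum of $n$ independent unit exponentials. Let $(Y,H)$ be the compound Poisson process with unit rate and jumps distributed as $(T(0),\Gamma(O(0)))$, killed when $T(0)=\infty$. Its exponent is
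\[
\kappa(w,\a)=1-\e\bigl[e^{-wT(0)}(1+\a)^{-O(0)}\bigr].
\]
At an exponential time of rate $w$, the variable $X-\underline X$ is distributed as $\overline X$, a geometric sum of ladder heights. Its generating function at $1/(1+\a)$ is $\kappa(w,0)/\kappa(w,\a)$. Comparing atoms at zero gives $w=\kappa(w,0)\Phi(w)$. Put $\lambda_i=\kappa_i(0,0)$, and define $K_i$ and $J_i$ by \eqref{eq:Z} and \eqref{eq:J}.

\begin{theorem}\label{thm:lattice}
Under \eqref{eq:stab}, the chain $(Q_1,Q_2)$ has a unique stationary distribution. Its distribution function is given by \eqref{eq:main} for all integers $x,y\ge0$, where now
\[
S_i(x)=T_i(x)-\tau_j\bigl(\Gamma(O_i(x))/r_i\bigr)-\sigma_i,\qquad\e e^{-s\sigma_i}=J_i(s).
\]
\end{theorem}
\begin{proof}
For existence, note that $Q_2$ is at most the length $V$ of queue 2 working alone. So queue 1 receives help at rate $r_1$ at least while $V=0$, and tightness follows as in Proposition~\ref{prop:exist}.

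Replace the derivative by $\nabla f(x)=f(x)-f((x-1)^+)$, let $\eta(x)=\inf\{t:X(t)\le-x\}$, and put
\[
g_\a(x)=(1+\a)^{-x},\quad e(x)=\e e^{-w\eta(x)},\quad u=-\frac{\nabla e}{\Phi},\quad h_\a(x)=\sum_{z=1}^xu(z)(1+\a)^{z-x-1}.
\]
Then $\nabla h_\a=u-\a h_\a$. At an exponential time of rate $w$, the variable $-\underline X$ equals $z$ with probability $\Phi u(z+1)$, so \eqref{eq:res} holds with the same definition of $R_\a$. Also $e/\Phi$ is the resolvent of $\mathbf 1_{\{0\}}$. Thus the generator $G$ of the reflected chain satisfies
\[
(G-w)e=-\Phi\mathbf 1_{\{0\}},\qquad(G-w)h_\a=-\kappa(w,\a)g_\a+\mathbf 1_{\{0\}}.
\]
These are the relations of Lemma~\ref{lem:test}, with the coefficient of $\mathbf 1_{\{0\}}$ in the role of the normal derivative $f'(0)$. The pair $(Q_1,Q_2)$ has generator
\[
G_1+G_2-r_2\mathbf 1_{\{x=0\}}\nabla_2-r_1\mathbf 1_{\{y=0\}}\nabla_1.
\]
Apply it to the two bounded test functions of Section~\ref{sec:fe}. The terms with $\mathbf 1_{\{x=0\}}$ and $\mathbf 1_{\{y=0\}}$ cancel by the same computations. This gives \eqref{eq:FE1} and \eqref{eq:FE2}, with $W_i$ replaced by $\Gamma(Q_i)$ inside $\tau_j$ in \eqref{eq:sigma}.

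For $w\in\ii\R\setminus\{0\}$ we have $|1+\theta_i|>1$, so $K_i(w)\ne0$. The proof of \eqref{eq:J} is then unchanged.

In Section~\ref{sec:inv}, replace $W_i$ by $\Gamma(Q_i)$ in the definition of $U_i$. Evaluate $T_i$ and $S_i$ at an independent geometric level $n_i$ with $\p(n_i\ge x)=g_{\a_i}(x)$. Summing over the last ladder point at or below $n$ gives the counterpart of \eqref{eq:PR},
\[
\e\bigl[e^{-wT(n)}(1+\theta)^{-O(n)}\bigr]=\a\,\frac{\kappa(w,\theta)-\kappa(w,\a)}{(\theta-\a)\kappa(w,\a)}.
\]
Finally, $S_i$ has no finite atoms, since $O_i\ge1$ and $\tau_j$ is strictly increasing. So \eqref{eq:final} follows as before, now as an identity of generating functions, and we compare coefficients.
\end{proof}

As a check, take two identical $M/M/1$ queues with service rate $\mu$ and load $\rho<1$, and let $r_1=r_2=\mu$, as in~\cite{KMM}. The total queue length is then an $M/M/1$ queue, so $\p(Q=0)$ must equal $1-\rho$.

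Let $B,B_1,B_2,\dots$ be independent busy periods of one queue alone, with transform $b$. Then $\e e^{-wT(0)}=\rho b(w)$ and $1+\Phi/\mu=1/b$, so that $K_i(w)=1-\rho b(w)b(-w)$. This function is even, so $K_j^+/K_i^-$ is constant and $J_i=(1-\rho)/(1-\rho b)$. Hence $\tau_j(\Gamma(1)/\mu)+\sigma_i$ is a sum of $n\ge1$ busy periods with probability $(1-\rho)\rho^{n-1}$. With $q_n=\p(B>B_1+\dots+B_n)$, each of the last two terms of \eqref{eq:main} at $x=y=0$ equals
\[
\rho\sum_{n\ge1}(1-\rho)\rho^{n-1}(q_n-\rho q_{n+1})=\rho(1-\rho)q_1=\tfrac12\rho(1-\rho).
\]
The first term is $(1-\rho)^2$, and the three add up to $1-\rho$.

\begin{thebibliography}{99}
\bibitem{BBM} A.~Bostan, M.~Bousquet-M\'elou and S.~Melczer. Counting walks with large steps in an orthant. \emph{J. Eur. Math. Soc.} 23 (2021), 2221--2297.
\bibitem{BB} R.~J. Boucherie and O.~J. Boxma. The workload in the M/G/1 queue with work removal. \emph{Probab. Engrg. Inform. Sci.} 10 (1996), 261--277.
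\bibitem{BI} O.~Boxma and J.~Ivanovs. Two coupled L\'evy queues with independent input. \emph{Stoch. Syst.} 3 (2013), 574--590.
\bibitem{CB} J.~W. Cohen and O.~J. Boxma. \emph{Boundary Value Problems in Queueing System Analysis}. North-Holland, 1983.
\bibitem{FI} G.~Fayolle and R.~Iasnogorodski. Two coupled processors: the reduction to a Riemann--Hilbert problem. \emph{Z. Wahrsch. Verw. Gebiete} 47 (1979), 325--351.
\bibitem{FIM} G.~Fayolle, R.~Iasnogorodski and V.~Malyshev. \emph{Random Walks in the Quarter Plane}, 2nd ed. Springer, 2017.
\bibitem{FR15} G.~Fayolle and K.~Raschel. About a possible analytic approach for walks in the quarter plane with arbitrary big jumps. \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 89--94.
\bibitem{FR19} S.~Franceschi and K.~Raschel. Integral expression for the stationary distribution of reflected Brownian motion in a wedge. \emph{Bernoulli} 25 (2019), 3673--3713.
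\bibitem{GM} P.~S. Griffin and R.~A. Maller. The time at which a L\'evy process creeps. \emph{Electron. J. Probab.} 16 (2011), 2182--2202.
\bibitem{HR} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981), 302--308.
\bibitem{IB} J.~Ivanovs and O.~Boxma. A bivariate risk model with mutual deficit coverage. \emph{Insurance Math. Econom.} 64 (2015), 126--134.
\bibitem{IM} J.~Ivanovs and M.~Mandjes. Transient analysis of a stationary L\'evy-driven queue. arXiv:1506.05341, 2015.
\bibitem{KMM} A.~G. Konheim, I.~Meilijson and A.~Melkman. Processor-sharing of two parallel lines. \emph{J. Appl. Probab.} 18 (1981), 952--956.
\bibitem{K} A.~E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.
\bibitem{LM} A.~L. Lewis and E.~Mordecki. Wiener--Hopf factorization for L\'evy processes having positive jumps with rational transforms. \emph{J. Appl. Probab.} 45 (2008), 118--134.
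\bibitem{PR} E.~A. Pecherskii and B.~A. Rogozin. On joint distributions of random variables associated with fluctuations of a process with independent increments. \emph{Theory Probab. Appl.} 14 (1969), 410--423.
\bibitem{P} J.~D. Pincus. Commutators and systems of singular integral equations. I. \emph{Acta Math.} 121 (1968), 219--249.
\end{thebibliography}
\end{document}
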